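\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sF}{\mathscr F}
\newcommand{\sS}{\mathscr S}
\newcommand{\sT}{\mathscr T}
\newcommand{\sW}{\mathscr W}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\title[Quasicentral modulus on self-similar sets]{The formula for the quasicentral modulus on arbitrary self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
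\subjclass[2020]{Primary: 47A55; Secondary: 28A78, 28A80, 47B10}
\keywords{Quasicentral modulus, Lorentz ideal, self-similar set, packing measure}

\begin{document}

\begin{abstract}
We show that Voiculescu's formula for the quasicentral modulus $k_p^-$ of commuting Hermitian operators holds on every self-similar set of dimension $p\ge 1$, without any separation condition, once Hausdorff measure is replaced by packing measure. When the Hausdorff measure of the set is positive the original formula holds with a positive constant, even for $p=1$, and otherwise it can fail. We also show that $(k_p^-)^p$ is not additive under direct sums for any $p>1$.
\end{abstract}

\maketitle

\section{Introduction}

An $n$-tuple $\tau$ of commuting Hermitian operators can be diagonalized modulo the Lorentz $(p,1)$ ideal $\sC_p^-$ exactly when its quasicentral modulus $k_p^-(\tau)$ vanishes \cite[Cor.~2.6]{V79}. The survey \cite{V19} describes the role of this invariant in perturbation theory.

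Voiculescu proved in \cite{V79} that $k_n^-(\tau)^n$ is a constant times the Lebesgue integral of the multiplicity function of $\tau$. In \cite[Thm.~5.1]{V21} he obtained the corresponding formula with Hausdorff measure $H_p$, for spectra in a self-similar set of dimension $p>1$ generated by homotheties with a common ratio and disjoint images. Ikeda and Izumi \cite{II} weakened disjointness to the open set condition, and allowed rotations for a variant $\tilde k_p^-$ of the modulus. For general similarities with the open set condition and $p>1$ they proved upper and lower bounds with different constants, and left equality open. Glickfield \cite{G} has treated symmetric Cantor sets attached to other gauge functions.

This paper deals with all self-similar sets $K\subset\bR^n$ of Hausdorff dimension $p\ge1$. The ratios, the rotations and the overlaps are arbitrary. We prove (Theorem~\ref{main}) that whenever $\sigma(\tau)\subset K$,
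\[
k_p^-(\tau)^p=\gamma_K\int_K m\,dP_p ,
\]
where $m$ is the multiplicity function and $P_p$ is \emph{packing} measure. We also give a geometric condition which is necessary and sufficient for $\gamma_K>0$ (Theorem~\ref{pos}). If $H_p(K)>0$, in particular under the open set condition, we obtain Voiculescu's formula with $H_p$ and a positive constant (Corollary~\ref{haus}). This includes the trace-class endpoint $p=1$. If $H_p(K)=0$, the formula with $H_p$ can be false (Theorem~\ref{exH}).

The exact formula under the open set condition was reduced in \cite{II}, in the case of $\tilde k_p^-$, to the additivity of the $p$-th power of the modulus under direct sums. This additivity is a problem raised in \cite[Remark~6.1]{V21}. We show that it fails, already for homothetic copies of one Cantor set (Theorem~\ref{exA}). What is true is that $k_p^-$ is a supremum of moduli whose $p$-th powers are superadditive. On a self-similar set this one inequality is enough, because it can be applied both to a subset and to its complement. Rotations are handled by a minimum principle on a compact group. Positivity for $p=1$ needs a separate argument, based on non-collinear triples of points.

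Section~2 recalls the operator facts we use, and Section~3 proves superadditivity. Section~4 concerns packing measure on self-similar sets. The formula is proved in Section~5 and its constant is studied in Section~6. The two counterexamples are in Section~7, and Section~8 contains final remarks.

\section{Operator preliminaries}

Hilbert spaces are separable. Unless stated otherwise, $1\le p<\infty$ and $\tau=(T_i)_{1\le i\le n}$ is a tuple of bounded Hermitian operators. For $p>1$ we put $p'=p/(p-1)$. If $X$ has singular values $s_1\ge s_2\ge\dots$, then $|X|_p^-=\sum_j s_j\,j^{-1+1/p}$. Thus $|\ |_1^-=|\ |_1$ is the trace norm, and
\begin{equation}\label{rank}
|X|_p^-\le p\,(\rank X)^{1/p}\|X\| .
\end{equation}
We write $|[A,\tau]|_p^-=\max_i|[A,T_i]|_p^-$. For a real $n\times n$ matrix $D$ we write $D\tau=(\sum_jD_{ij}T_j)_{1\le i\le n}$.

By an \emph{approximate unit} we mean a sequence $(A_j)$ of finite rank positive contractions converging weakly to $I$. The quasicentral modulus is
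\[
k_p^-(\tau)=\inf_{(A_j)}\ \liminf_{j\to\infty}|[A_j,\tau]|_p^- .
\]
Using instead the norm of the column with entries $[A_j,T_i]$ gives $\tilde k_p^-(\tau)$. One has $k_p^-\le\tilde k_p^-\le nk_p^-$.

\begin{proposition}[{\cite[\S1]{V79}}]\label{basic}
We have
\[
\max_{l=1,2}k_p^-(\tau_l)\le k_p^-(\tau_1\oplus\tau_2)\le k_p^-(\tau_1)+k_p^-(\tau_2),
\]
and $k_p^-(\bigoplus_{l\ge1}\tau_l)=\sup_qk_p^-(\bigoplus_{l\le q}\tau_l)$. The modulus of a finite direct sum does not change if a scalar tuple is added to each summand.
\end{proposition}

\begin{proposition}\label{dual}
If $k_p^-(\tau)>0$, there is a Hermitian trace-class operator $Z$ with $\Tr Z>0$ such that $\Tr(BZ)\le|[B,\tau]|_p^-$ for all finite rank $B\ge0$.
\end{proposition}

\begin{proof}
By Voiculescu's duality criterion (\cite{V90}, see \cite[\S5, $4^\circ$]{V19}), there are Hermitian $Y_j$ in the dual of $\sC_p^-$ such that $i\sum_j[T_j,Y_j]$ is the sum of a trace-class operator and a positive operator, and has trace in $(0,\infty]$. Replace the positive operator by a finite rank positive minorant for which the total trace is still positive, and rescale.
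\end{proof}

The letter $\nu$ will denote a finite positive Borel measure with compact support in $\bR^n$, and $\tau_\nu$ the tuple of multiplications by the coordinates in $L^2(\nu)$. Every commuting Hermitian tuple is a countable direct sum of such tuples. A finite rank operator $A$ on $L^2(\nu)$ has a kernel $A(x,y)\in L^2(\nu\times\nu)$, and $[T_i,A]$ has kernel $(x_i-y_i)A(x,y)$. The next estimate is the one underlying \cite[Lemma~5.1]{V21}.

\begin{lemma}\label{cover}
Suppose that for each $j$ the measure $\nu$ is concentrated on a union of $N_j$ Borel sets of diameter at most $d_j$, where $d_j\to0$. Then $k_p^-(\tau_\nu)\le4p\liminf_j d_jN_j^{1/p}$.
\end{lemma}

\begin{proof}
Make the sets disjoint and let $A_j$ be the projection onto the span of their indicator functions. Testing on continuous functions shows that $A_j\to I$ strongly. The operator $[A_j,T_i]$ has rank at most $2N_j$ and norm at most $2d_j$. Apply \eqref{rank}.
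\end{proof}

\section{Superadditivity}

For a finite rank operator $X$, let $n_X(t)$ be the number of its singular values greater than $t$. Define
\[
\rho(X)=p\int_0^\infty n_X(t)^{1/p}\,dt,\qquad
h(\tau)=\inf_{(A_j)}\ \liminf_{j\to\infty}\sum_{i=1}^n\rho([A_j,T_i]),
\]
where $(A_j)$ runs over the approximate units.

\begin{theorem}\label{super}
{\rm(a)} For every finite or countable direct sum,
\[
h\Big(\bigoplus_l\tau_l\Big)^p\ge\sum_lh(\tau_l)^p .
\]
Moreover $h(\tau\otimes I_q)^p=q\,h(\tau)^p$ for every integer $q\ge1$.

{\rm(b)} $k_p^-(\tau)=\sup_Dh(D\tau)$, where $D$ runs over the diagonal matrices with positive diagonal entries and trace one.
\end{theorem}

The proof uses two lemmas.

\begin{lemma}\label{rho}
The function $\rho$ is a unitarily invariant norm, and
\begin{gather*}
|X|_p^-\le\rho(X)\le|X|_p^-+p\|X\|,\\
\rho(X\oplus Y)^p\ge\rho(X)^p+\rho(Y)^p,\qquad \rho(X\otimes I_q)=q^{1/p}\rho(X).
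\end{gather*}
\end{lemma}

\begin{proof}
We have $\rho(X)=\sum_ja_js_j$ with $a_j=\int_{j-1}^ju^{-1+1/p}du$. These weights decrease, so $\rho$ is a unitarily invariant norm. Since $a_j\ge j^{-1+1/p}\ge a_{j+1}$, the differences $a_j-j^{-1+1/p}$ are non-negative with sum at most $a_1=p$. This gives the first line. Next, $n_{X\oplus Y}(t)^{1/p}$ is the $\ell^p$ norm of the vector $(n_X(t)^{1/p},n_Y(t)^{1/p})$. The integral of the norm is at least the norm of the integral, which gives the inequality for $X\oplus Y$. Finally $n_{X\otimes I_q}=qn_X$.
\end{proof}

\begin{lemma}\label{same}
Replacing $|\ |_p^-$ by $\rho$ in the definition of $k_p^-(\tau)$ does not change its value.
\end{lemma}

\begin{proof}
This follows from \cite[Lemma~3.2]{V21}, or from Arveson's convexity argument \cite{A} as follows. Let $(A_j)$ be an approximate unit with $|[A_j,\tau]|_p^-\to c<\infty$. The commutators $[A_j,\tau]$ tend to zero weakly in the Banach space of $n$-tuples of compact operators. By Mazur's theorem there are convex combinations $B_j$ of $A_j,A_{j+1},\dots$ with $\|[B_j,T_i]\|\to0$ for all $i$. They form an approximate unit, and $\limsup_j\rho([B_j,T_i])\le c$ by Lemma~\ref{rho}. The other inequality is clear.
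\end{proof}

\begin{proof}[Proof of Theorem~\ref{super}]
(a) Let $(A_j)$ be an approximate unit for $\tau=\bigoplus_l\tau_l$, where $\tau_l=(T_{l,i})_i$. Its compressions $A_{l,j}$ to the summands are approximate units. Compression and pinching do not increase $\rho$. For every finite set of indices $l$, Lemma~\ref{rho} and the triangle inequality in $\ell^p$ therefore give
\[
\sum_i\rho([A_j,T_i])\ge\sum_i\Big(\sum_l\rho([A_{l,j},T_{l,i}])^p\Big)^{1/p}
\ge\Big(\sum_l\Big(\sum_i\rho([A_{l,j},T_{l,i}])\Big)^p\Big)^{1/p}.
\]
Taking the lower limit proves the inequality. For $\tau\otimes I_q$ the reverse inequality is obtained from approximate units of the form $A_j\otimes I_q$.

(b) Let $\sS\subset[0,\infty)^n$ be the set of vectors $c$ for which some approximate unit satisfies $\limsup_j\rho([A_j,T_i])\le c_i$ for all $i$. This set is convex. Using Lemma~\ref{same} and passing to subsequences, we have
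\[
k_p^-(\tau)=\inf_{c\in\sS}\max_ic_i,\qquad h(D\tau)=\inf_{c\in\sS}\sum_iD_{ii}c_i .
\]
So $h(D\tau)\le k_p^-(\tau)$, and both are infinite if $\sS=\emptyset$. Otherwise separate $\sS$ from the open convex set $\{c:\max_ic_i<k_p^-(\tau)\}$. This produces $t_i\ge0$ with $\sum t_i=1$ and $\sum t_ic_i\ge k_p^-(\tau)$ on $\sS$. For $D_{ii}=(1-\epsilon)t_i+\epsilon/n$ we get $h(D\tau)\ge(1-\epsilon)k_p^-(\tau)$.
\end{proof}

Proposition~\ref{basic} also holds for $h$. Indeed, it only involves compressing approximate units, taking their direct sums and, for infinite sums, choosing a diagonal sequence. The triangle inequality gives, for every real matrix $D$,
\begin{equation}\label{lin}
h(D\tau)\le\|D\|_{\ell^1\to\ell^1}\,h(\tau).
\end{equation}

\section{Fractal preliminaries}\label{fractal}

Let $F_i(x)=r_iO_ix+b_i$, $1\le i\le N$, where $0<r_i<1$, $O_i\in O(n)$ and $b_i\in\bR^n$. Let $K$ be the non-empty compact set with $K=\bigcup_iF_iK$, and let $p$ be its Hausdorff dimension. Our only assumption is $p\ge1$. We use the Euclidean metric and closed balls, and we rescale so that $\diam K=1$.

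For a word $w$ let $F_w$ be the corresponding composition, with ratio $r_w$ and orthogonal part $O_w$, and put $K_w=F_wK$. Let $r_*=\min_ir_i$. Stopping a coding of $x$ at the first word with $r_w\le r$, we see that for $x\in K$ and $0<r\le1$ there is $w$ with
\begin{equation}\label{cyl}
K_w\subset B(x,r),\qquad r_*r\le r_w\le r .
\end{equation}

The packing premeasure $P_p^0(E)$ is the limit as $\delta\to0$ of the supremum of $\sum(2t_l)^p$ over families of disjoint balls $B(x_l,t_l)$ with $x_l\in E$ and $t_l\le\delta$. Packing measure is
\[
P_p(E)=\inf\Big\{\sum_lP_p^0(E_l):E=\bigcup_{l\ge1}E_l\Big\}.
\]
It is a Borel measure, a similarity of ratio $r$ multiplies it by $r^p$, and $H_p\le P_p\le P_p^0$ (see \cite[Ch.~5]{M}). We shall need three facts of a standard kind.

\begin{lemma}
$P_p(K)<\infty$.
\end{lemma}

\begin{proof}
Take finitely many disjoint balls $B(x_l,t_l)$ with $x_l\in K$ and $t_l<1$, and choose words $w_l$ by \eqref{cyl}. The maps $F_{w_l}$ generate a self-similar subset of $K$ with disjoint pieces. Its dimension $s\le p$ satisfies $\sum r_{w_l}^s=1$ \cite{H}. Hence $\sum(r_*t_l)^p\le1$.
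\end{proof}

When $P_p(K)>0$ we let $\mu$ be the restriction of $P_p/P_p(K)$ to $K$. Then $\mu(F_wE)=r_w^p\mu(E)$ for Borel sets $E\subset K$.

\begin{lemma}\label{exh}
Assume $P_p(K)>0$. Let $E\subset K$ be compact with $\mu(E)>0$, let $U$ be open in $K$, and let $\delta>0$. Then $U$ is, up to a $\mu$-null set, a finite or countable disjoint union of sets $F_wE\subset U$ with $r_w\le\delta$.
\end{lemma}

\begin{proof}
If $\mu(U)>0$, choose a compact $S\subset U$ with $P_p(S)>P_p(U)/2$. Since $P_p^0(S)\ge P_p(S)$, there are finitely many disjoint balls $B(x_l,t_l)$ centered in $S$ with $\sum(2t_l)^p>P_p(U)/2$, $t_l\le\min(\delta,1)$ and $K\cap B(x_l,t_l)\subset U$. Choose $w_l$ by \eqref{cyl}. The sets $F_{w_l}E$ are disjoint compact subsets of $U$. Their total measure is at least $c\mu(U)$, where $c=\frac12(r_*/2)^p\mu(E)P_p(K)$ does not depend on $U$. Remove them from $U$ and repeat.
\end{proof}

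The upper bound in the next lemma is a result of Farkas and Fraser \cite{FF}, who also prove it by exhaustion.

\begin{lemma}\label{ahl}
If $H_p(K)>0$, then $P_p(K)>0$, $H_p|K=H_p(K)\mu$, and $\mu(E)\le(\diam E)^p/H_p(K)$ for all Borel sets $E$.
\end{lemma}

\begin{proof}
Since $H_p\le P_p$, we have $P_p(K)>0$, and $H_p|K$ is finite and absolutely continuous with respect to $\mu$. It agrees with $H_p(K)\mu$ on each $K_w$. By Lemma~\ref{exh} the two measures agree on open sets, so they are equal. For the last assertion we may assume that $E\subset K$ is compact and $\mu(E)>0$. Lemma~\ref{exh} covers $H_p$-almost all of $K$ by arbitrarily small sets $F_wE$ with $\sum r_w^p=1/\mu(E)$. Thus $H_p(K)\le(\diam E)^p/\mu(E)$.
\end{proof}

\section{$k_p^-$ on self-similar sets}

Throughout this section $K$ and $p$ are as in Section~\ref{fractal}.

\begin{lemma}\label{upper}
If $\nu$ is concentrated on a Borel set $E\subset K$, then $k_p^-(\tau_\nu)\le8p\,P_p(E)^{1/p}$.
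\end{lemma}

\begin{proof}
Write $E=\bigcup E_l$ with $\sum P_p^0(E_l)\le P_p(E)+\epsilon$. Let $N_l(r)$ be the largest number of disjoint balls of radius $r$ centered in $E_l$. Then $\limsup_{r\to0}(2r)^pN_l(r)\le P_p^0(E_l)$, and $N_l(r)$ balls of radius $2r$ cover $\overline{E_l}$. By Lemma~\ref{cover}, the part of $\tau_\nu$ over $\overline{E_1}\cup\dots\cup\overline{E_q}$ has modulus at most $8p(P_p(E)+\epsilon)^{1/p}$. Let $q\to\infty$, using Proposition~\ref{basic}, and then $\epsilon\to0$.
\end{proof}

In the next two lemmas we assume $P_p(K)>0$. For a Borel set $\omega\subset K$ let $\tau_\omega$ be the tuple of coordinate multiplications in $L^2(\omega,\mu)$. Fix $D$ as in Theorem~\ref{super}(b) and put
\[
c_D=h(D\tau_K)^p\le k_p^-(\tau_K)^p<\infty .
\]

\begin{lemma}\label{rot}
$h(D\tau_{K_w})^p=c_D\,\mu(K_w)$ for every word $w$.
\end{lemma}

\begin{proof}
The closure $G$ of the set of all $O_w$ is a closed subsemigroup of $O(n)$, hence a compact group. By \eqref{lin} the function $g(O)=h(DO\tau_K)^p$ is finite and continuous on $G$. The unitary $f\mapsto r_w^{p/2}f\circ F_w$ identifies $\tau_{K_w}$ with $F_w(\tau_K)$, so
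\[
h(DO\tau_{K_w})^p=r_w^p\,g(OO_w).
\]
It remains to show that $g$ is constant.

Fix $i$ and apply Lemma~\ref{exh} with $E=K$ and $U=K\setminus K_i$. We obtain a set $W$ of words, containing $i$, such that the $K_w$ with $w\in W$ are disjoint and cover $\mu$-almost all of $K$. By Theorem~\ref{super}(a),
\[
g(O)\ge\sum_{w\in W}r_w^p\,g(OO_w),\qquad\text{where }\sum_{w\in W}r_w^p=1 .
\]
So if $g$ attains its minimum at $O$, it also attains it at $OO_i$. The set of minimum points is therefore non-empty, closed and invariant under right multiplication by every $O_i$. Hence it is all of $G$.
\end{proof}

\begin{lemma}\label{lower}
$h(D\tau_\omega)^p\ge c_D\,\mu(\omega)$ for every Borel set $\omega\subset K$.
\end{lemma}

\begin{proof}
If $\omega$ is open in $K$, combine Lemma~\ref{exh}, Lemma~\ref{rot} and Theorem~\ref{super}(a). In general, let $U\supset\omega$ be open in $K$. Subadditivity of $h$, Theorem~\ref{super}(b) and Lemma~\ref{upper} give
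\[
(c_D\,\mu(\omega))^{1/p}\le h(D\tau_U)\le h(D\tau_\omega)+8p\,P_p(U\setminus\omega)^{1/p}.
\]
The last term can be made arbitrarily small.
\end{proof}

Put $\gamma_K=k_p^-(\tau_K)^p/P_p(K)$ if $P_p(K)>0$, and $\gamma_K=0$ otherwise. Lemma~\ref{upper} shows that $\gamma_K\le(8p)^p$. We use the convention $0\cdot\infty=0$.

\begin{theorem}\label{main}
Let $K\subset\bR^n$ be any self-similar set of Hausdorff dimension $p\ge1$. For every $n$-tuple $\tau$ of commuting Hermitian operators with $\sigma(\tau)\subset K$,
\[
k_p^-(\tau)^p=\gamma_K\int_Km\,dP_p ,
\]
where $m$ is the multiplicity function of the part of $\tau$ which is absolutely continuous with respect to $P_p|K$.
\end{theorem}

\begin{proof}
The singular part of $\tau$ is a direct sum of tuples $\tau_\nu$ with $\nu$ concentrated on a $P_p$-null set. By Lemma~\ref{upper} and Proposition~\ref{basic} it has modulus zero and can be discarded. So we may assume that $P_p(K)>0$ and $\tau=\bigoplus_{l\ge1}\tau_{\omega_l}$, where $\omega_l=\{m\ge l\}$. By Proposition~\ref{basic} it is enough to treat a finite sum $\tau=\bigoplus_{l\le q}\tau_{\omega_l}$.

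Put $a=\sum_{l\le q}\mu(\omega_l)$ and $\tau'=\bigoplus_{l\le q}\tau_{K\setminus\omega_l}$. Lemma~\ref{lower} and Theorem~\ref{super}(a) give
\[
h(D\tau)^p\ge c_D\,a,\qquad h(D\tau')^p\ge c_D\,(q-a).
\]
On the other hand $\tau\oplus\tau'\cong\tau_K\otimes I_q$, so the same theorem gives
\[
h(D\tau)^p+h(D\tau')^p\le h(D\tau_K\otimes I_q)^p=c_D\,q .
\]
Hence $h(D\tau)^p=c_D\,a$. Taking the supremum over $D$ and using Theorem~\ref{super}(b) on both sides, we get $k_p^-(\tau)^p=k_p^-(\tau_K)^p\,a$. This is the formula.
\end{proof}

\begin{remark}
Lemma~\ref{same} and Theorem~\ref{super}(a) hold for $\tilde k_p^-$ itself: apply Lemma~\ref{rho} to the columns of commutators. The argument above, with $\tilde k_p^-$ in place of $h(D\,\cdot\,)$, then proves the formula for $\tilde k_p^-$, with a constant between $\gamma_K$ and $n^p\gamma_K$.
\end{remark}

\section{Positivity of the constant}

Let $\Lambda_p(\nu)\in[0,\infty]$ be the least constant $\Lambda$ such that
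\[
\sum_{l=1}^J\frac{\nu(E_l)}{d_l}\le\Lambda J^{1/p}
\]
for all $J$, all disjoint Borel sets $E_1,\dots,E_J$ and all positive $d_l\ge\diam E_l$. If $\nu(E)\le C(\diam E)^p$ for all $E$, then $\nu(E_l)/d_l\le C^{1/p}\nu(E_l)^{1-1/p}$, and H\"older's inequality gives $\Lambda_p(\nu)<\infty$. For $p=1$ the two conditions are equivalent.

\begin{theorem}\label{pos}
Let $K$ be a self-similar set of dimension $p\ge1$. Then $\gamma_K>0$ if and only if $K$ carries a measure $\nu\ne0$ with $\Lambda_p(\nu)<\infty$. The condition $H_p(K)>0$ is sufficient for this, and for $p=1$ it is also necessary.
\end{theorem}

The proof rests on three lemmas, none of which assumes self-similarity. The first two are close to earlier work. For $p>1$, David and Voiculescu \cite{DV} proved that $k_p^-(\tau_\nu)>0$ when $\nu\neq0$ and $\nu(B(x,r))\le Cr^p$. Xia \cite{X03}, \cite{X05} developed this approach to diagonalization for measures of varying density. We include proofs because we need the particular form below.

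\begin{lemma}\label{nec}
If $k_p^-(\tau_\nu)>0$, there is a Borel set $S$ with $\nu(S)>0$ and $\Lambda_p(\nu|S)<\infty$.
\end{lemma}

\begin{proof}
Take $Z$ from Proposition~\ref{dual}. By the spectral theorem it has a kernel $Z(x,y)=\langle Va(x),a(y)\rangle$, where $a\in L^2(\nu;\ell^2)$ and $V$ is a diagonal matrix of signs. Since $\int\langle Va,a\rangle\,d\nu=\Tr Z>0$, the essential range of $a$ contains a point $\xi$ with $\langle V\xi,\xi\rangle>0$. Let $S$ be the inverse image of a small ball about $\xi$. Then $\nu(S)>0$ and $\operatorname{Re}Z(x,y)\ge c>0$ on $S\times S$.

Let $E_1,\dots,E_J\subset S$ be disjoint sets of positive measure with $\diam E_l\le d_l$. Let $B_l$ be the projection onto $\mathbb C1_{E_l}$ and $B=\sum d_l^{-1}B_l$. Each $[B,T_i]$ has rank at most $2J$ and norm at most $2$. Hence
\[
c\sum_l\nu(E_l)/d_l\le\Tr(BZ)\le4pJ^{1/p}.\qedhere
\]
\end{proof}

\begin{lemma}\label{suf}
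If $p>1$ and $\Lambda_p(\nu)<\infty$, then $\nu(\bR^n)\le C\Lambda_p(\nu)\,k_p^-(\tau_\nu)$, where $C$ depends only on $n$ and $p$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_p(\nu)$. Let $\sD$ consist of the cubes of positive measure in finitely many generations of a translated and dilated dyadic grid, and let $\ell(Q)$ be the side of $Q$. For $Q\in\sD$ let $Y_Q$ be an operator of rank at most $2$ whose kernel is bounded in modulus by $\ell(Q)^{-1}1_Q(x)1_Q(y)$. We claim that for every finite rank $X$,
\begin{equation}\label{dy}
\Big|\Tr\Big(X\sum_{Q\in\sD}Y_Q\Big)\Big|\le C\Lambda|X|_p^- .
\end{equation}
We can write $X=\sum_J(s_J-s_{J+1})X_J$ with $X_J$ a partial isometry of rank $J$, and $\sum_J(s_J-s_{J+1})J^{1/p}\le|X|_p^-$. So it suffices to obtain the bound $C\Lambda J^{1/p}$ for $X_J$. Splitting $\sD$ in two, we may assume that all its generations have the same parity.

For $l\in\bZ$ let $\sF_l=\{Q\in\sD:2^l<\nu(Q)/\ell(Q)\le2^{l+1}\}$. If $Q'\subsetneq Q$ both belong to $\sF_l$, then $\ell(Q')\le\ell(Q)/4$ and so $\nu(Q')\le\nu(Q)/2$. Call the maximal such $Q'$ the children of $Q$. Let $\sF_{l,0}$ be the set of cubes of $\sF_l$ with at most one child. It contains at least half of $\sF_l$, since each cube is a child of at most one cube. For $Q\in\sF_{l,0}$ let $E_Q$ be $Q$ with its child, if any, removed. The sets $E_Q$ are disjoint and $\nu(E_Q)\ge\nu(Q)/2$. The definition of $\Lambda$ gives
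\[
2^{l-1}n^{-1/2}\,\#\sF_{l,0}\le\Lambda(\#\sF_{l,0})^{1/p},\qquad\text{so}\qquad\#\sF_l\le C(2^{-l}\Lambda)^{p'}.
\]
Repeat the construction within $\sF_l\setminus\sF_{l,0}$, and so on. This partitions $\sF_l$ into families $\sF_{l,a}$, $a\ge0$, with $\#\sF_{l,a}\le2^{-a}\#\sF_l$. Within each family there are disjoint sets $E_Q\subset Q$ with $\nu(E_Q)\ge\nu(Q)/2$.

Put $Y_{l,a}=\sum_{Q\in\sF_{l,a}}Y_Q$. Let $f^*$ be the dyadic maximal function of $|f|$ with respect to $\nu$. By Doob's inequality,
\[
|\langle Y_{l,a}f,g\rangle|\le2^{l+1}\sum_{Q\in\sF_{l,a}}\frac1{\nu(Q)}\int_Q|f|\,d\nu\int_Q|g|\,d\nu
\le2^{l+2}\int f^*g^*\,d\nu\le2^{l+4}\|f\|\|g\| .
\]
Since $\rank Y_{l,a}\le2\#\sF_{l,a}$, we obtain
\[
\sum_{l,a}|\Tr(X_JY_{l,a})|\le C\sum_{a\ge0}\sum_{l\in\bZ}2^l\min\big(J,2^{-a}(2^{-l}\Lambda)^{p'}\big)
\le C\Lambda J^{1/p}\sum_{a\ge0}2^{-a/p'} .
\]
This proves \eqref{dy}.

Now let $A$ have finite rank and let $B_Q$ be the interior of the ball inscribed in $Q$. Apply \eqref{dy} to $X=[T_i,A]$ and the kernels $\ell(Q)^{-2}(x_i-y_i)1_{B_Q}(x)1_{B_Q}(y)$, and sum over $i$. We get
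\[
\Big|\iint A(x,y)\,|x-y|^2\sum_Q\ell(Q)^{-2}1_{B_Q}(x)1_{B_Q}(y)\,d\nu(x)d\nu(y)\Big|\le C\Lambda|[A,\tau_\nu]|_p^- .
\]
Use the cubes $\theta(2^qu+2^j(b+[0,1)^n))$, where $b\in\bZ^n$ and $-q\le j<q$. Integrate over $u\in[0,1)^n$ and $\theta\in[1,2)$ with respect to $du\,d\theta/\theta$. The factor multiplying $A(x,y)$ becomes
\[
|x-y|^2\int_{2^{-q}}^{2^q}\operatorname{vol}\big(B(x,t/2)\cap B(y,t/2)\big)\,t^{-n-3}\,dt .
\]
For $x\ne y$ this increases, as $q\to\infty$, to a finite positive limit, which by scaling depends only on $n$. Since $\Lambda<\infty$, the measure $\nu$ has no atoms. Dominated convergence gives $|\langle A1,1\rangle|\le C\Lambda|[A,\tau_\nu]|_p^-$. Now let $A$ run through an approximate unit.
\end{proof}

This proof does not apply to $p=1$. For that case we exploit the fact that the vector $(x-y)A(x,y)$ is always parallel to $x-y$.

\begin{lemma}\label{one}
Let $\nu$ be a probability measure whose support $S$ has diameter at most $1$. Suppose there are $C_0\ge1$ and $0<\eta\le1$ such that for all $x\in S$ and $0<r\le1$:
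\begin{itemize}
\item[(i)] $C_0^{-1}r\le\nu(B(x,r))\le C_0r$;
\item[(ii)] for every line, some point of $S\cap B(x,r)$ is at distance at least $\eta r$ from it.
\end{itemize}
Then $|\langle A1,1\rangle|\le C|[A,\tau_\nu]|_1$ for all finite rank $A$. In particular $k_1^-(\tau_\nu)>0$.
\end{lemma}

\begin{proof}
All integrals are with respect to products of $\nu$. Transposition preserves the trace norm, so we may assume $A(x,y)=A(y,x)$. Put
\[
X(x,y)=(x-y)A(x,y),\qquad\partial X(x,y,z)=X(x,y)+X(y,z)+X(z,x).
\]
The components of $X$ are the kernels of the $[T_i,A]$, and $\partial X$ is alternating in its three variables.

Let $r_k=L^{-k}$, where $L\ge8/\eta$ will be chosen in Step~2. For a function $f$ on a power of $S$ put $\|f\|_r=\sup|f|+r^{1/2}[f]$, where $[f]$ is the H\"older seminorm of exponent $1/2$. Constants denoted $C$ do not depend on $L$, while constants denoted $C_L$ may.

\smallskip
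\emph{Step 1: an estimate for $\partial X$.} Suppose $\Psi_k:S^3\to\bR^n$ vanishes unless $\diam\{x,y,z\}\le C_Lr_k$, and $\|\Psi_k\|_{r_k}\le C_Lr_k^{-2}$. We claim that, uniformly in $q$,
\begin{equation}\label{cs}
\Big|\sum_{k=1}^q\iiint\Psi_k\cdot\partial X\Big|\le C_L|[A,\tau_\nu]|_1 .
\end{equation}
We may replace $\Psi_k$ by its antisymmetrization. The $k$-th integral is then $3\iint Y_k\cdot X$, where $Y_k(x,y)=\int\Psi_k(x,y,z)\,d\nu(z)$. Consider one component of $Y_k$, keeping the same name. It is real and antisymmetric, it vanishes for $|x-y|>C_Lr_k$, and $\|Y_k\|_{r_k}\le C_L/r_k$. Since $\Psi_k$ is alternating, $Y_k$ has integral zero in each variable. So for $l\ge k$ the operator $Y_kY_l$ has kernel
\[
\int\big(Y_k(x,z)-Y_k(x,y)\big)Y_l(z,y)\,d\nu(z).
\]
This is bounded by $C_Lr_k^{-1}(r_l/r_k)^{1/2}$ and vanishes for $|x-y|>C_Lr_k$. The Schur test gives $\|Y_kY_l\|\le C_LL^{-(l-k)/2}$. As $Y_k^*=-Y_k$, the Cotlar--Stein lemma \cite[Ch.~VII]{S} gives $\|\sum_{k\le q}Y_k\|\le C_L$, and \eqref{cs} follows.

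\smallskip
\emph{Step 2: moving a weight to the next larger scale.} Let $\sW_k$ be the space of real functions $W$ on $S^2$ with $\|W\|_{r_k}<\infty$ which vanish unless $r_{k+1}\le|x-y|\le2r_k$. Let $\chi$ equal $1$ on $[0,1]$, equal $0$ on $[2,\infty)$, and be linear in between. Fix $k\ge1$ and write $r=r_k$, $R=r_{k-1}$. For $x\ne y$ in $S$ let $\ell_{xy}$ be the line through $x$ and $y$, and put
\[
\beta(x,y,z)=\chi\Big(\frac{|z-x|}R\Big)\Big(1-\chi\Big(\frac{8\dist(z,\ell_{xy})}{\eta R}\Big)\Big).
\]
By (ii) with radius $R/2$, the function $\beta(x,y,\cdot)$ equals $1$ on a ball of radius $\eta R/4$ centered in $S$. By (i) its integral lies between $R/C$ and $CR$. Let $\Pi(x,y,z)$ be $\beta(x,y,z)$ divided by this integral. Now $\beta$ is a fixed Lipschitz function of $(z-x)/R$ and of the unit vector $(y-x)/|y-x|$. Therefore $0\le\Pi\le C/R$ and, for $|x-y|\le2r$,
\begin{equation}\label{Pi}
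|\Pi(x,y,z)-\Pi(x',y',z')|\le\frac CR\min\Big(1,\frac{|x-x'|+|y-y'|+|z-z'|}{|x-y|}\Big).
\end{equation}

For $W\in\sW_k$ define
\[
\sT W(x,z)=\int W(x,y)\Pi(x,y,z)\,d\nu(y).
\]
This function vanishes unless $\eta R/8\le|x-z|\le2R$, and $|\sT W|\le C(r/R)\|W\|_r$. Let $\delta=|x-x'|+|z-z'|$. Estimating separately the change in $W$ and the change in $\Pi$, we find
\begin{align*}
|\sT W(x,z)-\sT W(x',z')|
&\le\frac{C\|W\|_r}R\Big(r\Big(\frac\delta r\Big)^{1/2}+\int_{B(x,2r)}\Big(\frac\delta{|x-y|}\Big)^{1/2}d\nu(y)\Big)\\
&\le C\,\frac rR\Big(\frac\delta r\Big)^{1/2}\|W\|_r .
\end{align*}
Thus $\sT W\in\sW_{k-1}$ and $\|\sT W\|_R\le CL^{-1/2}\|W\|_r$. We fix $L$ so large that
\begin{equation}\label{contr}
\|\sT W\|_{r_{k-1}}\le\tfrac12\|W\|_{r_k}.
\end{equation}

Wherever $W(x,y)\Pi(x,y,z)\ne0$, the triangle $xyz$ has sides at most $4R$ and area at least $R^2/C_L$. Let $u$ be the component of $x-y$ orthogonal to $y-z$, and let $v=u/|u|^2$. Then $v\cdot(x-y)=1$, $v\cdot(y-z)=0$ and $v\cdot(z-x)=-1$, so
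\[
v\cdot\partial X(x,y,z)=A(x,y)-A(x,z).
\]
Since $\int\Pi\,d\nu(z)=1$, the function $\Psi=W\Pi v$ satisfies
\begin{equation}\label{move}
\iint A\,(W-\sT W)=\iiint\Psi\cdot\partial X .
\end{equation}
Within distance $r/C_L$ of the support of $\Psi$ the triangles remain uniformly non-degenerate, so there $|v|\le C_L/r$ and $|\nabla v|\le C_L/r^2$. Together with \eqref{Pi} this gives $\|\Psi\|_r\le C_Lr^{-2}\|W\|_r$; for triples further apart than $r/C_L$ the bound on $\sup|\Psi|$ is enough.

\smallskip
\emph{Step 3: summing over the scales.} The functions
\[
w_k(x,y)=\chi(|x-y|/r_k)-\chi(|x-y|/r_{k+1})
\]
belong to $\sW_k$, and $\|w_k\|_{r_k}\le C_L$. Fix $q$, put $W_q=w_q$, and define $W_{k-1}=w_{k-1}+\sT W_k$ for $k=q,\dots,1$. By \eqref{contr}, $\|W_k\|_{r_k}\le C_L$ uniformly in $k$ and $q$. We have
\[
\iint A\sum_{k=0}^qw_k=\iint AW_0+\sum_{k=1}^q\iint A\,(W_k-\sT W_k).
\]
By \eqref{move} and \eqref{cs}, the last sum has modulus at most $C_L|[A,\tau_\nu]|_1$. The same bound holds for $\iint AW_0$, which is the integral of $X$ against the bounded kernel $W_0(x,y)(x-y)/|x-y|^2$. As $q\to\infty$, the left side tends to $\langle A1,1\rangle$ by dominated convergence.
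\end{proof}

\begin{proof}[Proof of Theorem~\ref{pos}]
If $\gamma_K>0$, Lemma~\ref{nec} applied to $\mu$ provides $\nu$. If $H_p(K)>0$, then $\Lambda_p(\mu)<\infty$ by Lemma~\ref{ahl}.

Conversely, let $\nu\ne0$ be a measure on $K$ with $\Lambda_p(\nu)<\infty$. If $p>1$, Lemma~\ref{suf} gives $k_p^-(\tau_\nu)>0$, and so $\gamma_K>0$ by Theorem~\ref{main}.

Let $p=1$. Then $\nu(E)\le\Lambda_1(\nu)\diam E$ for all $E$, which forces $H_1(K)>0$. By Lemma~\ref{ahl} and \eqref{cyl}, $\mu$ has support $K$ and satisfies condition (i) of Lemma~\ref{one}. If $K$ lies in a line, some component of $\tau_K$ has absolutely continuous spectrum, and $k_1^-(\tau_K)>0$ by the formula for one operator \cite[Thm.~4.5]{V79}. Otherwise $K$ contains three non-collinear points, so there is $\eta_0\in(0,1]$ such that every line is at distance at least $\eta_0$ from one of them. By \eqref{cyl}, condition (ii) holds with $\eta=r_*\eta_0$, and Lemma~\ref{one} gives $k_1^-(\tau_K)>0$.
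\end{proof}

Combining Theorems~\ref{main} and~\ref{pos} with Lemma~\ref{ahl}, we obtain the formula in its original form.

\begin{corollary}\label{haus}
Let $K$ be a self-similar set of dimension $p\ge1$ with $H_p(K)>0$, as is the case under the open set condition \cite{H}. There is $0<\gamma_K'<\infty$ such that
\[
k_p^-(\tau)^p=\gamma_K'\int_Km\,dH_p
\]
for every commuting Hermitian tuple with $\sigma(\tau)\subset K$. In particular, $\tau$ can be diagonalized modulo $\sC_p^-$ if and only if its spectral measure is concentrated on an $H_p$-null set.
\end{corollary}

\begin{remark}
The case $p=1$ cannot be obtained by applying the Kato--Rosenblum theorem to linear combinations of the $T_i$. Take a planar self-similar set of dimension one with disjoint pieces, whose maps generate a dense set of rotations. All its projections to lines have length zero \cite{E}, so every real linear combination of the components of $\tau_K$ has singular spectrum. Nevertheless the pair cannot be diagonalized modulo the trace class.
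\end{remark}

\section{Two counterexamples}

Xia \cite{X00} found that the link between diagonalization and Hausdorff measure breaks down for general spaces of dimension $p>1$. Our first example shows that even for self-similar sets one cannot replace $P_p$ by $H_p$ in Theorem~\ref{main}.

\begin{theorem}\label{exH}
There is a self-similar set $K\subset\bR^3$ of dimension $p=2+\log3/\log4$, generated by homotheties of ratio $1/4$, which has $H_p(K)=0$ and carries a measure $\nu$ with $k_p^-(\tau_\nu)>0$.
\end{theorem}

\begin{proof}
Let $s=\log3/\log4$ and $S_u=\{\sum_{j\ge0}a_j4^{-j}:a_j\in\{0,1,u\}\}$. Peres, Simon and Solomyak \cite{PSS} proved that for almost every $u\in[3,6]$ the set $S_u$ has zero Hausdorff measure in its dimension. Let $\nu_u$ be the distribution of the sum when the digits are independent and uniform. Let $\pi_k(u)$ be the probability that two independent digit sequences have different first digits and sums at distance at most $4^{-k}$.

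When the first digits differ, the difference of the sums has the form $\alpha+\beta u$ with $\max(|\alpha|,|\beta|)\ge2/3$. Then either $|\beta|\ge1/20$, or $|\alpha+\beta u|>1/3$ on $[3,6]$. By Fubini's theorem $\int_3^6\pi_k(u)\,du\le C4^{-k}$, so $\sum_k3^k\pi_k(u)<\infty$ for almost every $u$. Fix $u$ with both properties. Splitting according to the first place where the digits differ, we get
\[
(\nu_u\times\nu_u)\{|x-y|\le4^{-k}\}\le3^{-k}+\sum_{j<k}3^{-j}\pi_{k-j}(u)\le C3^{-k}.
\]
Thus $\nu_u$ has finite energies of all orders below $s$. It follows that $\dim S_u=s$, and so $H_s(S_u)=0$.

The set $K=S_u\times[0,1]^2$ is generated by $48$ homotheties of ratio $1/4$. The product of an interval of length $d\le1$ with $[0,1]^2$ is covered by $Cd^{-2}$ cubes of side $d$, so $H_p(K)=0$. The product $\nu$ of $\nu_u$ with Lebesgue measure on $[0,1]^2$ satisfies $(\nu\times\nu)\{|x-y|\le r\}\le Cr^p$. In particular $\dim K=p$.

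Given $J$ disjoint sets $E_l$ with $\diam E_l\le d_l$, the Cauchy--Schwarz inequality shows that those with $r/2<d_l\le r$ have total measure at most $\min(1,CJ^{1/2}r^{p/2})$. Since $p>2$,
\[
\sum_l\frac{\nu(E_l)}{d_l}\le\sum_{r\in2^{\bZ}}\frac2r\min(1,CJ^{1/2}r^{p/2})\le CJ^{1/p}.
\]
Lemma~\ref{suf} now applies.
\end{proof}

The second example shows that, up to a constant, the triangle inequality is the best upper bound for the modulus of a direct sum. The summands will need approximate units of very different ranks. Ikeda and Izumi \cite[Question~1]{II} had noticed that a mismatch of ranks spoils additivity for sequences of finite rank operators.

\begin{theorem}\label{exA}
Let $1<p<n$. There are $c,C>0$, depending only on $n$ and $p$, such that for every integer $M\ge1$ there are commuting Hermitian $n$-tuples $\tau_0,\dots,\tau_{M-1}$ with
\[
k_p^-(\tau_i)\le C\quad(0\le i<M),\qquad k_p^-(\tau_0\oplus\dots\oplus\tau_{M-1})\ge cM .
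\]
The spectrum of the direct sum is a finite disjoint union of homothetic copies of one self-similar Cantor set of dimension $p$.
\end{theorem}

\begin{proof}
All constants in this proof depend only on $n$ and $p$. Put $b=2^M$, $N=b^n$ and $\lambda=N^{-1/p}<1/b$. The maps $x\mapsto\lambda x+a/b$, $a\in\{0,\dots,b-1\}^n$, send $[0,1]^n$ to disjoint subcubes and generate a Cantor set $K$ of dimension $p$. Its measure $\mu$ gives mass $N^{-j}$ to each cube of generation $j$.

Let $\diam E\le d$ with $\lambda^{j+1}<d\le\lambda^j$. Then $E$ meets at most $3^n$ cubes of generation $j$, and inside each of them at most $(2+bd/\lambda^j)^n$ cubes of the next generation. Hence $\mu(E)\le C(N^{-j-1}+N^{-j}(d/\lambda^j)^n)$, and
\begin{equation}\label{small}
\mu(E)/d\le C\big(N^{-(j+1)/p'}+N^{-j/p'}(d/\lambda^j)^{n-1}\big).
\end{equation}
Applying this to later generations shows that, with a larger $C$, \eqref{small} holds for all $0<d\le\lambda^j$. In particular $\mu(E)/d\le C$ for all $d>0$.

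Put $\epsilon=\min(1/p-1/n,\,1/p')$ and $\Delta(t)=\sum_{j\ge0}\min(t/N^j,N^j/t)^\epsilon$. We claim that
\begin{equation}\label{key}
\mu(E)/d\le C\Delta(t)\big(t^{1/p}\mu(E)+t^{-1/p'}\big)\qquad(t>0,\ \diam E\le d).
\end{equation}
For $t<1$ this holds because $\Delta(t)\ge t^{1/p'}$. For $N^j\le t<N^{j+1}$ put $\delta=\lambda^j(N^j/t)^{1/n}$. If $d>\delta$, then
\[
1/d\le1/\delta=t^{1/p}(N^j/t)^{1/p-1/n}\le t^{1/p}\Delta(t).
\]
If $d\le\delta$, the right side of \eqref{small} is at most
\[
Ct^{-1/p'}\big((t/N^{j+1})^{1/p'}+(N^j/t)^{1/p-1/n}\big)\le Ct^{-1/p'}\Delta(t).
\]
This proves \eqref{key}.

For $0\le i<M$ let $q_i=2^{ni}$. Let $\nu_i$ be the sum of $q_i$ translates of the image of $\mu/q_i$ under $x\mapsto q_i^{-1/p}x$. Place all the resulting copies of $K$, for all $i$, at mutual distances greater than $M$. Put $\tau_i=\tau_{\nu_i}$ and $\nu=\sum\nu_i$, so that $\bigoplus\tau_i=\tau_\nu$ and $\nu(\bR^n)=M$. The support of $\nu_i$ is covered by $q_iN^j$ cubes of side $(q_iN^j)^{-1/p}$, so $k_p^-(\tau_i)\le C$ by Lemma~\ref{cover}.

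Consider $J$ disjoint sets $E_l$ with $\diam E_l\le d_l$. Those which meet two copies have $d_l>M$, and together they contribute at most $1$ to $\sum\nu(E_l)/d_l$. If $E_l$ meets just one copy, and this copy belongs to $\nu_i$, then rescaling \eqref{key} with $t=J/q_i$ gives
\[
\nu(E_l)/d_l\le C\Delta(J/q_i)\big(J^{1/p}\nu_i(E_l)+J^{-1/p'}\big).
\]
Consequently
\[
\sum_l\nu(E_l)/d_l\le1+2CJ^{1/p}\sum_{i<M}\Delta(J/q_i).
\]
The numbers $q_iN^j=2^{n(i+Mj)}$ are distinct powers of $2$, so the last sum is bounded independently of $M$ and $J$. Thus $\Lambda_p(\nu)\le C$, and Lemma~\ref{suf} gives $k_p^-(\tau_\nu)\ge cM$.
\end{proof}

\begin{corollary}
For $1<p<\infty$, neither $(k_p^-)^p$ nor $(\tilde k_p^-)^p$ is additive under direct sums. The identity $\tilde k_p^-(\tau\otimes\diag(a))=\|a\|_p\,\tilde k_p^-(\tau)$ is false as well.
\end{corollary}

\begin{proof}
Additivity would bound the modulus of the direct sum in Theorem~\ref{exA} by $CM^{1/p}$. Up to translations of its summands, that direct sum is $\tau_0\otimes\diag(a)$ with $\|a\|_p=M^{1/p}$, so the identity would give the same bound. For large $M$ this is a contradiction.
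\end{proof}

This answers \cite[Remark~6.1]{V21} for finite $p$, and \cite[Question~1]{II}. It also shows that Theorem~\ref{main} does not extend to finite disjoint unions of self-similar sets, whatever measure is put on the right side.

\section{Concluding remarks}

\begin{remark}
For $p=\infty$ the additivity problem asks whether $k_\infty^-$ of a direct sum is the maximum of the moduli. This also fails, now for non-Hermitian pairs. For $0\le i<M$ let $c_i(j)=M$ if $2^b\le j<2^{b+1}$ for some $b\equiv i\pmod M$, and $c_i(j)=1$ otherwise. Let $\tau_i$ be the pair of weighted shifts $S_ae_{i,v}=c_i(|v|)^{-1}e_{i,va}$, $a=0,1$, where the orthonormal basis $(e_{i,v})_v$ is indexed by the finite binary words.

For $b\equiv i$, take the diagonal operator which decreases linearly from $1$ to $0$ as $|v|$ goes from $2^b$ to $2^{b+1}$. Its commutators with $\tau_i$ have norm $2^{-b}/M$ and rank less than $2^{2^{b+1}}$. Hence $k_\infty^-(\tau_i)\le2/M$. On the other hand, for a finite rank $A$ on the direct sum, telescoping gives
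\[
\sum_i\langle Ae_{i,\emptyset},e_{i,\emptyset}\rangle=\sum_{a,i,v}c_i(|v|)\,2^{-|v|-1}\langle[S_a,A]e_{i,v},e_{i,va}\rangle .
\]
Since $\sum_ic_i(j)\le2M$, any $J$ of these coefficients have sum at most $CM\sum_{l\le J}1/l$, as one sees by separating the words with $|v|\le\log_2J$ from the others. So the right side has modulus at most $CM|[A,\bigoplus\tau_i]|_\infty^-$. Thus $k_\infty^-(\bigoplus\tau_i)\ge1/C$ for every $M$.
\end{remark}

\begin{remark}
Two questions are not settled here. We have not computed the numerical value of $\gamma_K$. We also do not know whether Lemma~\ref{suf} holds for $p=1$ and arbitrary measures, that is, whether the upper bound in condition (i) of Lemma~\ref{one} is enough by itself.
\end{remark}

\end{document}
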